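\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\begin{document}
\title{A note on cusp forms that agree at more than half of the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
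\begin{abstract}
Booker studied pairs of Maass forms with conjugate Hecke eigenvalues in
$\Z\bigl[\frac{1+\sqrt5}2\bigr]$, leaving open whether they come from
icosahedral Galois representations. We obtain that conclusion without
any algebraicity hypothesis: two nondihedral cusp forms on $\GL(2)$ over
$\Q$ whose eigenvalues agree at more than half of the primes are either
twists of each other or twists of Artin representations. The icosahedral
field is constructed from a residual Eisenstein series on $E_8$. The
last step uses the recently announced holomorphy of Artin $L$-functions.
\end{abstract}
\maketitle

\section{Introduction}
Sarnak \cite{sarnak} and Brumley \cite{brumley} found that arithmetic
conditions on the Hecke eigenvalues of a Maass form can force it to come
from a solvable Artin representation. Booker \cite{booker} took up the
first nonsolvable case, that of a pair $\pi,\pi'$ with conjugate
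eigenvalues in $\Z[\varphi]$, where $\varphi=\frac{1+\sqrt5}2$. He proved
that $\sym^3\pi\cong\sym^3\pi'$, that $\pi_p$ is tempered for all but
$O(X^{1-\delta})$ primes $p\le X$, and that the eigenvalues are
distributed like the traces of an icosahedral representation. The
existence of that representation remained open.

In Booker's setting, the normalized eigenvalues $\lambda_\pi(p)$ and
$\lambda_{\pi'}(p)$ coincide for $\frac35$ of the primes. Walji
\cite{walji}, refining a theorem of Ramakrishnan \cite{R94}, showed that
no larger proportion is possible for nondihedral forms that are not
twists of each other. We show that coincidences of this kind are by
themselves enough to produce the Galois representation, and that any
proportion above $\frac12$ will do. The eigenvalues need not be assumed
integral or even algebraic.

Let $\A$ denote the ad\`eles of $\Q$. A cuspidal representation of
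$\GL_2(\A)$ is of \emph{Artin type} if it is attached to a continuous
representation $\Gal(\overline\Q/\Q)\to\GL_2(\C)$. It is \emph{solvable}
if it is attached to a dihedral, tetrahedral or octahedral representation
of the Weil group. Twists are by arbitrary id\`ele class characters.

\begin{theorem}\label{thm:main}
Let $\pi$ and $\pi'$ be unitary cuspidal automorphic representations of
$\GL_2(\A)$ such that $\lambda_\pi(p)=\lambda_{\pi'}(p)$ on a set of
primes of upper Dirichlet density greater than $\frac12$. Then at least
one of the following holds:
\begin{enumerate}
\item $\pi'$ is a twist of $\pi$;
\item $\pi$ and $\pi'$ are induced from id\`ele class characters $\xi$
and $\xi'$ of the same quadratic field, with $\xi'/\xi$ of finite order;
\item each of $\pi$ and $\pi'$ is a twist of a representation of Artin
type.
\end{enumerate}
If \textup{(1)} fails and $\pi,\pi'$ are not both solvable, then more
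precisely:
\begin{enumerate}
\item[(a)] $\pi$ and $\pi'$ have the same central character and the same
symmetric cube, and their eigenvalues agree on a set of density exactly
$\frac35$;
\item[(b)] there is a quintic field $K$ with Galois group $A_5$ whose
inert primes are, up to a set of density $0$, those with
$\lambda_\pi(p)\ne\lambda_{\pi'}(p)$;
\item[(c)] $\pi$ and $\pi'$ are attached, up to twists, to lifts of the
two projective representations $\Gal(\overline\Q/\Q)\to A_5\to\PGL_2(\C)$
defined by $K$.
\end{enumerate}
\end{theorem}

The density hypothesis in the trichotomy is best possible. Indeed, two
CM forms of different weights $\ge2$ attached to the same field both
vanish at the inert primes, and satisfy none of (1)--(3).

\begin{corollary}\label{cor:booker}
Let $\pi\not\cong\pi'$ be unitary cuspidal representations of
$\GL_2(\A)$. If $\lambda_\pi(p)$ and $\lambda_{\pi'}(p)$ are conjugate
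elements of $\Z[\varphi]$ on a set of primes of upper Dirichlet density
greater than $\frac9{10}$, then $\pi$ and $\pi'$ are of Artin type.
\end{corollary}

In particular, the forms in \cite[Theorem~1.1]{booker} come from even
icosahedral representations. The exceptional set $S$ of that theorem is
therefore empty, the Laplace eigenvalue is $\frac14$, and all symmetric
powers are automorphic \cite{wang}.

One of our inputs is very recent. Artin's holomorphy conjecture is proved
in the preprint of Liu \cite{liu}, which builds on work of OpenAI and
records an earlier announcement by Alp\"oge and a collaborator, as well
as a proof by Chen. We use it once, in \S\ref{sec:artin}, to pass from
(b) to (c). Thus the nonsolvable cases of (3) and of
Corollary~\ref{cor:booker} depend on it. Parts (a) and (b), and all cases
involving a solvable form, rest only on older published results.

Part (a) is proved with auxiliary polynomials, in the manner of
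\cite{sarnak,brumley,walji,booker}. Pairs with the same symmetric cube
were studied by Ramakrishnan \cite{R15}, who found an $L$-function with a
pole indicating their icosahedral nature. We turn a similar pole into a
number field, using the Eisenstein series on $E_8$ that appears in Kim
and Shahidi \cite{KS2}. Its Fourier coefficients are indexed by quintic
algebras, through the parametrization of Wright and Yukie \cite{WY}. The
model for this is the relation between cubic fields and residual
representations of $G_2$ described by Gan, Gurevich and Jiang \cite{GGJ}.

For nonsolvable forms, one expects that agreement on any set of positive
density suffices. One also expects a single form with finitely many
eigenvalues $\lambda_\pi(p)$ to be of Artin type. We prove neither
statement; both appear to require higher symmetric powers.

\section{Preliminaries}\label{sec:prelim}
Let $\Sigma$ be a finite set of places containing $\infty$ and all
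ramified primes, and let $n$ range over powers of primes outside
$\Sigma$. For an automorphic representation $\Pi$ of $\GL_d(\A)$, let
$c_{p^k}(\Pi)$ be the sum of the $k$th powers of its Satake parameters at
$p$. For a sequence $f=(f_n)$, put
$$
r(f)=\lim_{s\to1^+}(s-1)\sum_n\frac{\Lambda(n)f_n}{n^s}
$$
when the limit exists. The \emph{density} of a set $B$ will mean
$r(\one_B)$, and its upper and lower densities are defined with $\limsup$
and $\liminf$. Higher prime powers have density $0$. Integrating in $s$
shows that the upper and lower Dirichlet densities lie between the upper
and lower densities, so it suffices to work with the latter.

By Rankin--Selberg theory \cite{JS,shahidi}, if $\Pi$ and $\Pi'$ are
unitary and cuspidal then
\begin{equation}\label{eq:RS}
r\bigl(c(\Pi)\overline{c(\Pi')}\bigr)=
\begin{cases}1&\text{if }\Pi\cong\Pi',\\0&\text{otherwise,}\end{cases}
\end{equation}
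the series being absolutely convergent for $s>1$.

Let $\pi$ and $\pi'$ be unitary cuspidal representations of $\GL_2(\A)$.
The lifts $\sym^k\pi$ are automorphic for $k\le4$ \cite{GJ,KS1,kim}, and
they are cuspidal if $\pi$ is not solvable \cite{KS2}. The Satake
parameters of $\pi_p$ are at most $p^{7/64}$ in modulus
\cite[Appendix~2]{kim}. By \cite{R00}, $\pi\boxtimes\pi'$ is automorphic,
and it is cuspidal if $\pi$ and $\pi'$ are nondihedral and not twists of
each other. Also by \cite{R00}, $\Ad\pi\cong\Ad\pi'$ only if $\pi'$ is a
twist of $\pi$. The same conclusion follows from
$\Ad\pi\cong\Ad\pi'\otimes\chi$, since central characters give $\chi^3=1$
and self-duality gives $\Ad\pi'\otimes\chi^2\cong\Ad\pi'$. We define
polynomials $P_k$ by $P_k(t+t^{-1})=t^k+t^{k-2}+\cdots+t^{-k}$.

Next, let $G$ be a split semisimple group over $\Q$, with Lie algebra
$\g$ and Killing form $\langle\;,\;\rangle$. Let $\psi$ be the standard
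character of $\A/\Q$. Suppose that $H,f\in\g(\Q)$, that $\ad H$ is
diagonalizable over $\Q$, and that $[H,f]=-2f$. Write $\g^H_j$,
$\g^H_{>j}$, etc., for the sums of eigenspaces of $\ad H$, and $\g_f$ for
the centralizer of $f$. Put
$N_{H,f}=\exp(\g^H_{>1}\oplus(\g^H_1\cap\g_f))$ and
$\psi_f(v)=\psi(\langle f,\log v\rangle)$. An automorphic form $\eta$ has
the Fourier coefficient
$$
\eta_{H,f}(g)=\int_{N_{H,f}(\Q)\backslash N_{H,f}(\A)}
\eta(vg)\overline{\psi_f(v)}\,dv.
$$
We say that $f$ \emph{supports} $\eta$ if $\eta_{H,f}\ne0$ for some $H$.

\begin{lemma}\label{lem:fourier}
Suppose that $f$ supports $\eta$.
\begin{enumerate}
\item If $(e,h,f)$ is a rational $\mathfrak{sl}_2$-triple then
$\eta_{h,f}\ne0$.
\item Assume that no element supporting $\eta$ has an orbit of larger
dimension than that of $f$. Let $H,H'$ be commuting elements as above,
with $\g_f\cap\g^H_{\ge1}=0$ and $\g^H_{>1}\cap\g^{H'}_1=0$. Put
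$\mathfrak v=\g^H_{>1}\cap\g^{H'}_{<1}$ and
$\mathfrak w=\g^H_1\cap\g^{H'}_{<1}$. Then
$$
\eta_{H,f}(g)=\sum_{w\in\exp\mathfrak w(\Q)}
\int_{\exp\mathfrak v(\A)}\eta_{H',f}(wvg)\,dv,
$$
and $\eta_{H,f}=0$ if and only if $\eta_{H',f}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite[Theorem~C]{GGS} for (1), and \cite[Theorem~B and \S1.2]{GGKPS}
for (2).
\end{proof}

\begin{lemma}\label{lem:artin}
Every irreducible continuous $\rho\colon\Gal(\overline\Q/\Q)\to\GL_2(\C)$
is attached to a cuspidal representation $\pi(\rho)$ of $\GL_2(\A)$.
\end{lemma}
\begin{proof}
By \cite[Theorem~1.1]{liu}, the completed $L$-function of every
nontrivial irreducible Artin representation is entire. It has finite
order by Brauer's theorem, and so is bounded in vertical strips. Every
id\`ele class character of $\Q$ is a character of finite order times a
power of the norm, so the converse theorem \cite[Theorem~12.2]{JL}
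applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The proof has six steps, the last of which also gives
Corollary~\ref{cor:booker}. We may assume that $\pi'$ is not a twist of
$\pi$. Let $\omega,\omega'$ be the central characters, and set
$$
a=c(\pi),\quad b=c(\pi'),\quad
z=|a|^2-1=c(\Ad\pi),\quad z'=|b|^2-1=c(\Ad\pi').
$$
Unitarity gives $a=\omega\bar a$ and $b=\omega'\bar b$. By hypothesis,
the set $\mathcal A=\{n:a_n=b_n\}$ has upper density greater than
$\frac12$.

\subsection{Solvable forms}
Suppose first that both forms are solvable, with parameters $\rho$ and
$\rho'$. If both projective images are finite then (3) holds. Assume
therefore that $\rho$ is dihedral with infinite projective image. Let
$\Gamma$ be the closure of the image of $\rho\times\rho'$. This is a
compact Lie group whose identity component $\Gamma^\circ$ is a torus, and
the Frobenius classes are equidistributed in it, by the theorems of Hecke
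and Weil. The real-analytic set $\{\tr\rho=\tr\rho'\}$ thus has measure
greater than $\frac12$, so it contains more than half of the components
of $\Gamma$.

Now $\tr\rho$ vanishes identically on exactly half of the components.
Hence there is a component on which $\tr\rho=\tr\rho'$ and $|\tr\rho|$ is
not constant. It follows that $\rho'$ is also dihedral with infinite
projective image. By linear independence of characters, $\rho$ and
$\rho'$ restrict to the same sum of two distinct characters of
$\Gamma^\circ$. Both are then induced from the stabilizer of one of these
characters, and the inducing characters may be taken to agree on
$\Gamma^\circ$. This gives (2).

Next suppose that $\pi$ is solvable and $\pi'$ is not. Let $\Gamma$ now
be the closure of the image of $\rho$. Every irreducible representation
of $\Gamma$ is a character, a solvable $2$-dimensional representation, or
a twist of $\sym^2\rho$ or $\sym^3\rho$. By the Langlands--Tunnell
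theorem and \S\ref{sec:prelim}, it corresponds to a cuspidal
representation of degree at most $4$. None of these is a twist of
$\sym^j\pi'$ with $1\le j\le4$. For $j=4$ this is clear. For $j=1,2,3$,
applying $\sym^4$, $\sym^2$ or $\wedge^2$, respectively, would contradict
the cuspidality of $\sym^4\pi'$. By \eqref{eq:RS}, uniform approximation
and Cauchy--Schwarz, we get
$$
r\bigl(F\cdot c(\sym^j\pi'\otimes\chi)\bigr)=0\qquad(1\le j\le4)
$$
for every unitary $\chi$ and every continuous class function $F$ on
$\Gamma$, evaluated at powers of Frobenius.

Put $u=|a|^2$ and $D=1+u+z^2=u^2-u+2$. The sequence
$D^{-2}|1+\bar ab+zz'|^2$ is nonnegative and equals $1$ on $\mathcal A$.
Expanding it in terms of the symmetric powers of $\pi'$, we see that
$\mathcal A$ has upper density at most $\int_\Gamma D^{-1}$. In the
tetrahedral and octahedral cases $u\in\{0,1,2,4\}$, so $D\ge2$. In the
dihedral case $D=2$ outside a subgroup of index $2$. On that subgroup $u$
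has mean $2$, and $D^{-1}\le(6-u)/8$ for $0\le u\le4$. In every case
$\int_\Gamma D^{-1}\le\frac12$, which is a contradiction.

By symmetry, we may assume from now on that neither form is solvable.

\subsection{Central characters and symmetric cubes}\label{sec:cubes}
Put $t=a\bar b$. Decomposing into symmetric powers and using
\S\ref{sec:prelim}, we find that
\begin{equation}\label{eq:twisted}
r(\chi f)=0\quad\text{for }f\in\{z,\ z',\ z^2-1,\ z'^2-1,\ zz',\ t,\ tz,\ tz'\}
\end{equation}
and every Dirichlet character $\chi$.

We first show that $\mu=\omega/\omega'$ is trivial. If $n\in\mathcal A$
then either $\mu(n)=1$ or $a_n=b_n=0$. Hence
$$
\one_{\mathcal A}\le\one_{\mu=1}\bigl(1-\tfrac15|a-b|^2\bigr)^2
+\tfrac19\one_{\mu\ne1}(1-z-z')^2.
$$
Where $\mu=1$, the number $t$ is real, so that $|a-b|^2=2+z+z'-2t$ and
$t^2=(z+1)(z'+1)$. If $\mu$ has finite order $m\ge2$, then
\eqref{eq:twisted} shows that $r$ of the right-hand side is
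$\frac3{5m}+\frac13(1-\frac1m)\le\frac7{15}$. If $\mu$ has infinite order
then $\{\mu=1\}$ has density $0$, and $\mathcal A$ has upper density at
most $\frac13$. Both are impossible, so $\omega=\omega'$.

For each $n$ choose a square root of $\omega(n)$, and put
$x=a/\sqrt\omega$ and $y=b/\sqrt\omega$. These are real, and monomials in
$x,y$ of even total degree do not depend on the choice. Define
$$
\Pi_4=\pi\boxtimes\pi'^\vee\quad\text{and}\quad
\Pi_5=\sym^4\pi\otimes\omega^{-2}.
$$
Both are cuspidal and self-dual with trivial central character, and
$c(\Pi_4)=xy$, $c(\Pi_5)=P_4(x)$. For $k=3,4$, let $\epsilon_k$ be $1$ if
$\sym^k\pi\cong\sym^k\pi'$ and $0$ otherwise.

Suppose that $i+j$ is even, and that $i,j\le4$ or $i+j\le6$. We claim
that
\begin{equation}\label{eq:moments}
r(P_i(x)P_j(y))=
\begin{cases}
1&\text{if }i=j=0,\\
\epsilon_i&\text{if }i=j\in\{3,4\},\\
0&\text{otherwise.}
\end{cases}
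\end{equation}
For $i,j\le4$ this is \eqref{eq:RS}. The other cases follow, by symmetry,
from $P_6=P_3^2-P_4-P_2-1$ and $P_5(x)y=c(\Pi_5)c(\Pi_4)-P_3(x)y$.

Assume for a contradiction that $\epsilon_3=\epsilon_4=0$. Consider
\begin{align*}
X&=\tfrac16\bigl(2x+2y-P_3(x)-P_3(y)+xP_2(y)+yP_2(x)\bigr),\\
Y&=\tfrac12\bigl(x+y+xP_2(y)+yP_2(x)\bigr),\\
Z&=2-P_2(x)-P_2(y)+xy+P_2(x)P_2(y),
\end{align*}
and
$$
F=Z^2+30X^2-15XY+2Y^2.
$$
Since $15^2<4\cdot30\cdot2$, the polynomial $F$ is nonnegative on $\R^2$.
On the diagonal $x=y$ we have $X=x$, $Y=x^3$ and $Z=x^4-3x^2+5$, whence
$$
F(x,x)=25+x^4(x^2-2)^2\ge25.
$$
All monomials of $F$ lie in the range of \eqref{eq:moments}. We may
therefore compute $r(F)$ as if the products $P_i(x)P_j(y)$ were
orthonormal. This gives $r(Z^2)=8$, $r(X^2)=\frac13$, $r(XY)=\frac12$ and
$r(Y^2)=1$, so that $r(F)=\frac{25}2$. Thus $\mathcal A$ has upper density
at most $\frac12$, a contradiction. Since $\epsilon_3=1$ implies
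$\epsilon_4=1$ on taking exterior squares, we conclude that
$\epsilon_4=1$.

Let $\{\gamma,1,\gamma^{-1}\}$ and $\{\gamma',1,\gamma'^{-1}\}$ be the
Satake parameters of $\Ad\pi$ and $\Ad\pi'$ at $p\notin\Sigma$. The
multisets $\{\gamma^{\pm1},\gamma^{\pm2}\}$ and
$\{\gamma'^{\pm1},\gamma'^{\pm2}\}$ coincide. Hence either
$\gamma'=\gamma^{\pm1}$, or $\gamma$ has order $5$ and
$\gamma'=\gamma^{\pm2}$. On the set $\Omega=\{n:x^2\ne y^2\}$ we therefore
have
$$
x^2+y^2=3,\qquad x^2y^2=1,\qquad P_4(x)=0.
$$
In particular $(z-z')^2=5\cdot\one_\Omega$, and \eqref{eq:twisted} gives
\begin{equation}\label{eq:Omega}
r(\one_\Omega)=\tfrac25,\qquad r(\chi\one_\Omega)=0
\quad\text{for Dirichlet characters }\chi\ne1.
\end{equation}

It remains to control the sign in $y=\pm x$ on the complement $\Omega^c$.
Put $\nu=r(xy\one_\Omega)$ and $\nu_k=r(x^{2k-1}y\one_{\Omega^c})$.
Applying \eqref{eq:moments} to $xy$, $xy(x^2+y^2)$, $xyP_4(x)$ and
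$x^3y^3$, we obtain
$$
\nu_1+\nu=0,\qquad 2\nu_2+3\nu=0,\qquad
\nu_3-3\nu_2+\nu_1=0,\qquad \nu_3+\nu=\epsilon_3.
$$
This system is nonsingular, which also shows that the four limits exist.
It gives $\nu_1=\frac25\epsilon_3$ and $\nu_2=\frac35\epsilon_3$.
Similarly, $x^2+y^2$ and $x^4+y^4$ give $r(x^2\one_{\Omega^c})=\frac25$
and $r(x^4\one_{\Omega^c})=\frac35$. Thus the set
$\mathcal B=\{n:y=-x\ne0\}$ satisfies
$$
r(x^2\one_{\mathcal B})=\tfrac15(1-\epsilon_3),\qquad
r(x^4\one_{\mathcal B})=\tfrac3{10}(1-\epsilon_3).
$$
If $\epsilon_3=0$ then $\mathcal B$ has lower density at least
$\frac2{15}$, by Cauchy--Schwarz. Since $\mathcal A$, $\mathcal B$ and
$\Omega$ partition the prime powers, $\mathcal A$ would have upper density
at most $\frac7{15}$. Hence $\epsilon_3=1$, and $P_3(x)=P_3(y)$ for all
$n$. On $\mathcal B$ this forces $x^2=2$, so $\mathcal B$ has density $0$.
This proves (a).

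On $\Omega$ we have $0\le P_3(x)P_3(y)=-xy$, so $xy=-1$. Up to a common
sign, $x=\zeta+\zeta^{-1}$ and $y=\zeta^2+\zeta^{-2}$, with $\zeta$ of
order $5$. At a prime $p\in\Omega$, the Satake parameters of $\Pi_4$ and
$\Pi_5$ are therefore
\begin{equation}\label{eq:satake}
\{\zeta,\zeta^2,\zeta^3,\zeta^4\}\quad\text{and}\quad
\{1,\zeta,\zeta^2,\zeta^3,\zeta^4\}.
\end{equation}
Finally, for every $n$,
$$
(P_6(x)+P_2(x))xy=P_4(x)P_3(x)y=P_4(x)(P_4(y)+P_2(y)).
$$
In terms of $L$-functions, this reads
\begin{equation}\label{eq:pole}
L^\Sigma(s,\Pi_4\times\wedge^2\Pi_5)
=L^\Sigma(s,\Pi_5\times\Pi_5)\,L^\Sigma(s,\Pi_5\times\Ad\pi'),
\end{equation}
and the right-hand side has a simple pole at $s=1$.

\subsection{A residue on $E_8$}\label{sec:residue}
Let $G$ be the Chevalley group of type $E_8$, with maximal torus $T$,
roots $\Phi$ and Weyl group $W$. We identify roots with coroots and the
dual group with $G(\C)$, and we recall that $-1\in W$. Let $P=MU$ be the
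standard maximal parabolic subgroup with $M$ of type $A_3+A_4$, and let
$P^-$ be its opposite. Let $\alpha$ be the simple root outside $M$. The
corresponding fundamental weight $\varpi$, which we also regard as a
cocharacter, has $(\varpi,\varpi)=20$.

Call $(\varpi,\beta)$ the \emph{level} of a root $\beta$, and let
$\g=\bigoplus_{|i|\le5}\g_i$ be the grading by level. Up to duality in
each factor, $\SL_4\times\SL_5$ acts as follows.
\begin{center}
\begin{tabular}{r|ccccc}
$i$&$1$&$2$&$3$&$4$&$5$\\ \hline
$\g_i$&$\mathbf4\otimes\wedge^2\mathbf5$&$\wedge^2\mathbf4\otimes\mathbf5$
&$\mathbf4\otimes\mathbf5$&$\wedge^2\mathbf5$&$\mathbf4$\\
$\dim\g_i$&$40$&$30$&$20$&$10$&$4$\\
$d_i$&$8$&$6$&$4$&$2$&$0$\\
$e_i$&$7$&$6$&$4$&$2$&$1$
\end{tabular}
\end{center}
Here $d_i$ is the dimension of the fixed space of an element with
eigenvalues \eqref{eq:satake}, and $e_i$ is the number of irreducible
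summands under a principal $\mathfrak{sl}_2$ of $M$. Note that
$\sum i\dim\g_i=220$ and $\sum ie_i=44$.

The quotient of $M$ by its centre is $\PGL_4\times\PGL_5$, so
$\Pi_4\otimes\Pi_5$ is a cuspidal representation of $M(\A)$. Form the
Eisenstein series of a factorizable section $\phi_s$, spherical outside
$\Sigma$, of the normalized induced representation
$\Ind_P^G(\Pi_4\otimes\Pi_5\otimes|\varpi|^s)$. Its constant terms along
proper standard parabolic subgroups other than $P$ vanish. Along $P$ the
constant term is $\phi_s+\mathcal M(s)\phi_s$. By Langlands' formula
\cite[Ch.~6]{shahidi}, $\mathcal M(s)\phi_s$ is the product of the
$\mathcal M_v(s)\phi_{s,v}$ for $v\in\Sigma$, the spherical vector outside
$\Sigma$, and
$$
\prod_{i=1}^5\frac{L^\Sigma(is,\Pi_4\otimes\Pi_5,\g_i)}
{L^\Sigma(1+is,\Pi_4\otimes\Pi_5,\g_i)}.
$$
The first numerator is \eqref{eq:pole}. The other nine Euler products
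converge absolutely near $s=1$, since their parameters are at most
$p^{7/8}$ in modulus. The local intertwining operators $\mathcal M_v(s)$
do not vanish at any $s$. Hence, for a suitable section, the Eisenstein
series has a pole at $s=1$.

Let $\eta$ be its leading Laurent coefficient. Among proper parabolic
subgroups, $\eta$ has a nonzero constant term exactly along the
conjugates of $P$. These constant terms are cuspidal on the Levi subgroup,
with normalized exponent $-\varpi$. Since $\frac{220}2-20=90$, for real
$\tau>0$ we have
\begin{equation}\label{eq:exponent}
\eta_P(\varpi(\tau)g)=\tau^{90}\eta_P(g),\qquad
\eta_{P^-}(\varpi(\tau)g)=\tau^{-90}\eta_{P^-}(g).
\end{equation}
By Langlands' criterion \cite[I.4.11]{MW95}, $\eta$ is square integrable.
For $p\notin\Sigma$, its $G(\Q_p)$-translates span a unitary
representation $R_p$ generated by a spherical Hecke eigenvector, so $R_p$
is irreducible. Its Satake parameter is $t_p\varpi(p)$, where
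$t_p\in T(\C)$ is that of $\Pi_4\otimes\Pi_5$.

Let $\Phi'$ be the set of roots of level divisible by $5$. It has type
$2A_4$ and contains the roots of $M$. Let $W'$ be its Weyl group, and let
$\varrho$ be half the sum of $\Phi'_+=\Phi'\cap\Phi_+$.

\begin{lemma}\label{lem:parameter}
For a prime $p\in\Omega$, the Satake parameter of $R_p$ is conjugate to
$t'p^\varrho$, where $t'\in T(\C)$ has order $5$ and
$\{\beta\in\Phi:\beta(t')=1\}=\Phi'$. Moreover, $R_p$ is a subquotient of
$\Ind_P^G\chi$ for an unramified character $\chi$ of $M(\Q_p)$.
\end{lemma}
\begin{proof}
Consider the subsystem of roots that are trivial on $t_p$. By
\eqref{eq:satake} it has no roots of level $0$, and $d_i$ roots of level
$i>0$. The eight roots of level $1$ are simple in it, so they form a base.
Thus level equals height, and $\varpi$ is half the sum of its positive
roots. There are six roots of height $2$, so the Dynkin diagram has two
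components. There are two roots of height $4$ and none of height $5$, so
both components have type $A_4$. All subsystems of type $2A_4$ are
conjugate under $W$, which gives the first assertion.

The simple roots of $M$ are simple in $\Phi'_+$, so each takes the value
$p$ on $t'p^\varrho$. This element is therefore the Satake parameter of a
character of $M(\Q_p)$, and the second assertion follows.
\end{proof}

\subsection{Construction of a quintic algebra}\label{sec:quintic}
We use the classification of nilpotent orbits in
\cite[Chs.~5 and 13]{carter}. The Richardson orbit of $P$ is the
distinguished orbit $E_8(a_7)$, of dimension $208$, whose neutral element
is $2\varpi$. It meets $\g_{-1}$ in the open $M$-orbit. We call the
elements of this open orbit \emph{generic}. They have finite stabilizers
in $M$, so they form the complement of the zero set of a relative
invariant $\Delta$.

\begin{lemma}\label{lem:generic}
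There is a generic $f\in\g_{-1}(\Q)$ such that $\eta_{2\varpi,f}\ne0$.
\end{lemma}
\begin{proof}
Let $f$ support $\eta$ and have an orbit of the largest possible
dimension $d$. Complete it to a rational triple $(e,h,f)$. By
Lemma~\ref{lem:fourier}(1), for $p\in\Omega$ the representation $R_p$ has
a nonzero $(N_{h,f},\psi_f)$-equivariant functional. Twisted Jacquet
functors are exact, so $\Ind_P^G\chi$ has one too. By the results of
M\oe glin and Waldspurger \cite[I.11, I.16, II.1.3]{MW87}, this forces $f$
into the closure of the Richardson orbit of $P$. Hence $d\le208$. If
$d=208$ then we may conjugate $h$ to $2\varpi$ under $G(\Q)$, and we are
done.

Let $(e_0,h_0,f_0)$ be a rational principal triple in $\g_0$, and put
$H_\pm=h_0\pm\kappa\varpi$ for a large integer $\kappa$. Then
$\eta_{H_+,f_0}$ and $\eta_{H_-,f_0}$ are Whittaker coefficients of
$\eta_P$ and $\eta_{P^-}$, respectively. They are nonzero, since cusp
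forms on $\PGL_4\times\PGL_5$ are generic. The orbit of $f_0$ is
$A_4+A_3$, of dimension $200$, so $d\ge200$.

Suppose that $d=200$. Apply Lemma~\ref{lem:fourier}(2) to $f_0$, with
$H=h_0-\frac1{10}\varpi$ and $H'=H_\pm$. Since $h_0$ has even weights on
$\g_0$, we have $\mathfrak w=0$. The two spaces $\mathfrak v$ are
$$
\bigoplus_{i>0}\g_{-i}\cap\g^{h_0}_{\ge1}\quad\text{and}\quad
\bigoplus_{i>0}\g_i\cap\g^{h_0}_{\ge2}.
$$
By \eqref{eq:exponent} and a change of variables, each of the two formulas
shows that the nonzero function $\eta_{H,f_0}$ is homogeneous under left
translation by $\varpi(\tau)$. Comparing the degrees, we get
$$
90-\sum_{i>0}i\dim(\g_{-i}\cap\g^{h_0}_{\ge1})
=-90+\sum_{i>0}i\dim(\g_i\cap\g^{h_0}_{\ge2}).
$$
Now $\g_{-i}\cong\g_i$ as $\mathfrak{sl}_2$-modules. In an irreducible
module of dimension $m$, the number of weights $\ge1$ and the number of
weights $\ge2$ add up to $m-1$. Hence
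$180=\sum i(\dim\g_i-e_i)=176$, which is false.

Suppose finally that $200<d<208$. Let $C$ be the identity component of the
centralizer of $(e,h,f)$. It acts on $V=\g^h_9$, preserving the symplectic
form $\langle v,(\ad f)^9v'\rangle$. Over $\overline\Q$, a maximal torus
of $C$ is the connected centre of the Levi subgroup $L$ in which $f$ is
distinguished. The five possible orbits are listed below. In the
decomposition of $\g$ under $L$, the $h$-weight $9$ occurs once in each
summand shown, once in its opposite, and nowhere else (see also the tables
in \cite[\S11]{LT}).
\begin{center}
\begin{tabular}{lccl}
orbit&$d$&type of $C$&summands\\ \hline
$A_5+A_1$&$202$&$2A_1$&$\wedge^3\mathbf6$,\quad$\wedge^2\mathbf6\otimes\mathbf2$\\
$D_5(a_1)+A_2$&$202$&$A_1$&$\mathbf{16}\otimes\mathbf3$\\
$D_6(a_2)$&$204$&$2A_1$&$\mathbf{32}$,\quad$\mathbf{32}'$\\
$E_6(a_3)+A_1$&$204$&$A_1$&$\mathbf{27}\otimes\mathbf2$\\
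$E_7(a_5)$&$206$&$A_1$&$\mathbf{56}$
\end{tabular}
\end{center}
In each row the centre of $L$ acts on the listed summands by linearly
independent characters, so $C$ acts on $V$ with finite kernel. If $C$ has
type $A_1$, then $\dim V=2$ and $C\to\SL(V)$ is an isogeny over $\Q$. If
$C$ has type $2A_1$, then $V$ is symplectic of dimension $4$, so over
$\overline\Q$ it is the sum of the standard representations of the two
factors. Its commutant is then a quadratic \'etale algebra $k$, and $C$ is
isogenous to $\Res_{k/\Q}\SL_2$.

In either case $C$ has a nontrivial cocharacter over $\Q$. Let $J$ be its
derivative. By Lemma~\ref{lem:fourier}, $\eta_{h+\kappa J,f}\ne0$ for
large $\kappa$. This coefficient factors through the constant term along
the proper parabolic subgroup defined by $J$, which must therefore be
conjugate to $P$. Then $f$ lies in a conjugate of $\g_0$, so $d\le200$, a
contradiction.
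\end{proof}

Fix $f$ as in Lemma~\ref{lem:generic}. It is a linear form on
$\g_1\cong\Q^4\otimes\wedge^2\Q^5$, or equivalently a linear map from
$\Q^4$ to the alternating forms on $\Q^5$. The forms of rank $2$ make up a
Grassmannian of degree $5$ and codimension $3$ in $\mathbb P^9$. Since $f$
is generic, it embeds $\mathbb P^3$ as a subspace meeting this
Grassmannian transversally. The intersection is the spectrum of an \'etale
$\Q$-algebra $K$ of degree $5$; compare \cite{WY}.

\subsection{Frobenius classes in $K$}\label{sec:frobenius}
The following lemma links $K$ to $\pi$. We prove it by passing to the
finite group $G(\F_p)$, in the spirit of Barbasch and Moy \cite{BM}.

\begin{lemma}\label{lem:inert}
For every sufficiently large prime $p\in\Omega$, the Frobenius at $p$
fixes none of the five homomorphisms $K\to\overline\Q$.
\end{lemma}
\begin{proof}
Let $k$ be the number of fixed points. For large $p$, the element $f$ is
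$p$-integral and $\Delta(f)$ is a unit. Moreover, the reduction of $f$
assigns a form of rank $2$ to exactly $k$ points of $\mathbb P^3(\F_p)$,
and a form of rank $4$ to the others. Evaluating $\eta_{2\varpi,f}$ at a
fixed point where it does not vanish, we obtain for large $p$ a
$(U(\Q_p),\psi_f)$-equivariant functional $\ell$ on $R_p$ with
$\ell(\eta)\ne0$.

\emph{Reduction modulo $p$.}
Let $G_1$ be the kernel of $G(\Z_p)\to G(\F_p)$. The character
$\theta=\psi_{f/p}$ of $U(\Z_p)$ factors through $U(\F_p)$. Put
$$
\eta'=\int_{U(\Z_p)}\overline{\theta(v)}\,v\varpi(p)\eta\,dv.
$$
Then $\ell(\varpi(p)^{-1}\eta')=\ell(\eta)\ne0$. The vector
$\varpi(p)\eta$ is fixed by $P^-(\Z_p)$, and
$G_1=(G_1\cap U)(G_1\cap P^-)$ is normal in $G(\Z_p)$. Hence $\eta'$ is a
nonzero $\theta$-eigenvector in $R_p^{G_1}$. By Lemma~\ref{lem:parameter},
the $G(\F_p)$-module $R_p^{G_1}$ embeds in the space of functions on the
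set $\mathcal X$ of conjugates of $P$ over $\F_p$.

We claim that a $\theta$-eigenfunction on $\mathcal X$ is supported on the
$U(\F_p)$-orbit of $P^-$. By the Bruhat decomposition, any other orbit
contains a point $mQm^{-1}$, where $m\in M(\F_p)$ and $Q\ne P^-$ is a
$W$-conjugate of $P^-$. If $\theta$ is trivial on the stabilizer of this
point, then $\Ad(m)^{-1}f$ lies in $\g_{-1}\cap\mathfrak u_Q$ modulo $p$,
where $\mathfrak u_Q$ is the nilradical of the Lie algebra of $Q$. It thus
suffices to show that $\Delta$ vanishes on $\g_{-1}\cap\mathfrak u_Q$ in
characteristic $0$. A generic $f'$ in this space would be a Richardson
element for both $Q$ and $P^-$, so these groups would be conjugate under
the centralizer of $f'$. That centralizer lies in $P^-$, the
Jacobson--Morozov parabolic of $f'$. This gives $Q=P^-$ and proves the
claim.

So there is, up to scalars, a unique $\theta$-eigenfunction $\Theta$ on
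$\mathcal X$. It generates an irreducible representation $\sigma$ of
$G(\F_p)$, which occurs once in $\C[\mathcal X]$ and also occurs in
$R_p^{G_1}$.

\emph{A Hecke eigenvalue.}
Let $\mathcal T$ be the Hecke operator on $\C[\mathcal X]$ given by the
double coset of the simple reflection $s_\alpha$. The neighbours of $P^-$
are the $M(\F_p)$-translates of $s_\alpha\cdot P^-$ and of
$\exp(v)\cdot P^-$, for $v\ne0$ in the root space of $\alpha$. The former
lie outside the support of $\Theta$. The eigenvalue of $\mathcal T$ on
$\Theta$ is therefore the sum of $\theta(\exp v)$ over the nonzero tensors
$v=v_1\otimes(v_2\wedge v_3)$ in $\F_p^4\otimes\wedge^2\F_p^5$.

There are $1+p+2p^2+2p^3+2p^4+p^5+p^6$ planes in $\F_p^5$. An alternating
form of rank $4$ has $1+p+2p^2+2p^3+p^4+p^5$ isotropic planes, and one of
rank $2$ has $p^4$ more. A point $[v_1]\in\mathbb P^3(\F_p)$ contributes
$p$ times the number of isotropic planes, less the number of all planes.
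This is $-1-p^2$ in rank $4$ and $p^5-1-p^2$ in rank $2$. The eigenvalue
is thus
\begin{equation}\label{eq:eigenvalue}
kp^5-(1+p^2)(1+p+p^2+p^3).
\end{equation}

Let $\mathcal H_q$ be the Iwahori--Hecke algebra of $W$ with parameter
$q>0$, with standard basis $\{T_w\}$. It is semisimple. Its simple modules
$E_q$ are indexed by the irreducible representations $E$ of $W$, and the
trace of $T_w$ on $E_q$ is a polynomial in $q^{1/2}$
\cite[Chs.~8--9]{GP}. The vectors of $\sigma$ fixed by the Borel subgroup
form such a module $E_p$. Since $\sigma$ occurs once in $\C[\mathcal X]$,
the fixed space $E^{W_M}$ of the Weyl group of $M$ is spanned by a single
unit vector $v_0$.

The eigenvalue of $\mathcal T$ on the corresponding line in $E_q$ is a
rational function of $q^{1/2}$, regular for $q>0$. There are only finitely
many pairs $(E,k)$. So if $p$ is large, its equality with
\eqref{eq:eigenvalue} at $q=p$ forces equality for all $q$. We have
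$|W_Ms_\alpha W_M|=40|W_M|$, so $q=1$ gives
\begin{equation}\label{eq:q1}
40\,(s_\alpha v_0,v_0)=k-8.
\end{equation}

\emph{Invariance under $W'$.}
The Iwahori-fixed vectors of $R_p$ form the simple spherical module of the
affine Hecke algebra with central character $t'p^\varrho$ \cite{borel},
and they contain $E_p$. By Bernstein's presentation \cite[\S3]{lusztig},
the universal spherical module with parameter $q$ is the space of regular
functions $\phi$ on $T(\C)$. A simple reflection $s=s_\beta$ acts by
$$
(T_s\phi)(t)=
\frac{(q-1)\phi(t)+(1-q\beta(t)^{-1})\phi(st)}{1-\beta(t)^{-1}}.
$$
Consider the finite set
$$
\mathcal Y_q=\{w(t'q^\varrho):w\in W,\ w\Phi'_+\subseteq\Phi_+\}.
$$
It is in bijection with $W/W'$, since $W'$ is the stabilizer of $t'$.
Let $t=w(t'q^\varrho)\in\mathcal Y_q$ with $q\ne1$. If
$w^{-1}\beta\in\Phi'$ then this root is simple in $\Phi'_+$, so
$\beta(t)=q$ and $(T_s\phi)(t)=q\phi(t)$. Otherwise
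$st\in\mathcal Y_q$, and $\beta(t)$ is a power of $q$ times a root of unity
of order $5$.

It follows that $\C[\mathcal Y_q]$ is a quotient of the universal
spherical module. The action of $\mathcal H_q$ on it extends continuously
to $q=1$, where it is the permutation representation on $W/W'$. For $q=p$,
any simple quotient of $\C[\mathcal Y_p]$ over the affine Hecke algebra is
spherical with central character $t'p^\varrho$, and so contains $E_p$.
Multiplicities are constant in $q$ by continuity, so $E^{W'}\ne0$. Since
$W_M\subseteq W'$, we conclude that $E^{W'}=\C v_0$.

The $E_8$ lattice is obtained from $A_4\oplus A_4$ by adjoining the glue
vector $(1,2)\in(\Z/5\Z)^2$. Each of the four nontrivial cosets contains
$50$ roots, which form one $W'$-orbit. The isometry
$(v,v')\mapsto(v',-v)$ permutes these cosets cyclically, and it lies in
$W$, the full isometry group of the lattice. Hence the normalizer of $W'$,
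which preserves $\C v_0$, is transitive on $\Phi\setminus\Ph'$. The $20$
reflections in $W'$ fix $v_0$, and each of the other $100$ satisfies
\eqref{eq:q1}. The sum of all reflections therefore acts on $E$ by the
scalar
$$
\frac{120\tr(s_\alpha\mid E)}{\dim E}=20+100\cdot\frac{k-8}{40}=\frac{5k}2.
$$

\emph{Rationality.}
The longest element $w_0=-1$ has length $120$, and $T_{w_0}$ is central in
$\mathcal H_p$. Each $T_s$ has determinant $\pm p^{(\dim E+\tr(s\mid E))/2}$
on $E_p$. So $T_{w_0}$ acts on $E_p$ by a scalar of modulus
$p^{60+5k/4}$.

Now $T_{w_0}$ acts on functions on the flag variety by an integer matrix,
and this scalar is its eigenvalue on the pullback of $\Theta$. Normalized
by $\Theta(P^-)=1$, this function has values in the $p$th cyclotomic
field. Its Galois conjugates are its translates by $\varpi(\F_p^\times)$,
which have the same eigenvalue. The scalar is therefore rational, and
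$4\mid k$. No permutation of five letters has exactly four fixed points,
so $k=0$.
\end{proof}

Let $\Gamma\subseteq S_5$ be the Galois group of $K$. By \eqref{eq:Omega}
and the Kronecker--Weber theorem, $\Omega$ contains $\frac25$ of the
primes whose Frobenius lies in any given coset of $[\Gamma,\Gamma]$. By
Lemma~\ref{lem:inert} and the Chebotarev density theorem, at least
$\frac25$ of the elements of each coset have no fixed point.

In particular, $[\Gamma,\Gamma]\subseteq A_5$ contains a $5$-cycle. Thus
$\Gamma$ is transitive and nonabelian, of order $10$, $20$, $60$ or $120$.
In the first two cases every element outside $[\Gamma,\Gamma]$ has a fixed
point. In $S_5$, only a third of the odd permutations have none. Hence
$\Gamma=A_5$ and $K$ is a field. Its inert primes have density $\frac25$
and include all large primes in $\Omega$. Together with
\S\ref{sec:cubes}, this proves (b).

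\subsection{The Artin representations}\label{sec:artin}
There are two conjugacy classes of embeddings $A_5\to\PGL_2(\C)$. By
Tate's theorem \cite[\S6]{serre}, the resulting projective Galois
representations lift to Artin representations $\rho_1$ and $\rho_2$. By
Lemma~\ref{lem:artin}, these correspond to cuspidal representations
$\pi_1$ and $\pi_2$, whose adjoint lifts are cuspidal and nonisomorphic.

The sequence $c(\Ad\pi_j)$ is bounded. It takes the values $\varphi$ and
$1-\varphi$ on the two classes of $5$-cycles, each of which has density
$\frac15$. By \S\ref{sec:cubes}, $(x-y)^2$ is $5$ on $\Omega$, $0$ on
$\mathcal A$, and $8$ on the set $\mathcal B$ of density $0$. Hence, by
(b) and \eqref{eq:RS},
$$
1=r\bigl(c(\Ad\pi_j)(x-y)^2\bigr)
=r\bigl(c(\Ad\pi_j)(2+z+z'-2c(\Pi_4))\bigr)
=r\bigl(c(\Ad\pi_j)(z+z')\bigr).
$$
So each $\Ad\pi_j$ is isomorphic to $\Ad\pi$ or to $\Ad\pi'$. By
\cite{R00}, $\pi$ and $\pi'$ are twists of $\pi_1$ and $\pi_2$ in some
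order. This proves (c) and (3), and completes the proof of
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:booker}]
Let $\mathcal G$ be the given set of primes. On $\mathcal G$ we have
$a-b\in\sqrt5\,\Z$, so
$$
\one_{\mathcal A}\ge\one_{\mathcal G}-\tfrac15|a-b|^2.
$$
Since $r(|a-b|^2)=2$, the set $\mathcal A$ has upper density greater than
$\frac12$, and one of (1)--(3) holds.

Suppose that (1) holds with $\pi$ not solvable. On $\mathcal G$ we then
have $|a|=|b|$, so $a\in\Z\cup\sqrt5\,\Z$. Sarnak's polynomial
$|a|^2(|a|^2-1)(|a|^2-4)$ is thus nonnegative on $\mathcal G$, and it is at
least $-7$ everywhere. But $r$ takes the value $5-10+4=-1$ on it, so
$\mathcal G$ has upper density at most $\frac67$, a contradiction.

Suppose that (1) or (2) holds with $\pi$ dihedral of infinite projective
image. Then both forms are tempered, so $a$ takes finitely many values on
$\mathcal G$. This is impossible, because $|a|$ has a continuous
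distribution on the split primes.

In all remaining cases both forms are twists of representations of Artin
type. Then $|a|\le2$ and $r(|a|^2)=1$, so $a\ne0$ on a set of lower density
at least $\frac14$. At the primes of this set lying in $\mathcal G$ we have
$\omega=a/\bar a=1$. Hence $\omega$ has finite order, and likewise
$\omega'$. The twisting characters therefore have finite order, and $\pi$
and $\pi'$ are of Artin type.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} D.~Barbasch and A.~Moy, \emph{Local character expansions},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997).
\bibitem{booker} A.~R. Booker, \emph{A note on Maass forms of icosahedral
type}, arXiv:1712.06876.
\bibitem{borel} A.~Borel, \emph{Admissible representations of a
semi-simple group over a local field with vectors fixed under an Iwahori
subgroup}, Invent. Math. \textbf{35} (1976).
\bibitem{brumley} F.~Brumley, \emph{Maass cusp forms with quadratic
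integer coefficients}, Int. Math. Res. Not. (2003), no.~18.
\bibitem{carter} R.~W. Carter, \emph{Finite groups of Lie type}, Wiley,
1985.
\bibitem{GGJ} W.~T. Gan, N.~Gurevich and D.~Jiang, \emph{Cubic unipotent
Arthur parameters and multiplicities of square integrable automorphic
forms}, Invent. Math. \textbf{149} (2002).
\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter
groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem{GJ} S.~Gelbart and H.~Jacquet, \emph{A relation between
automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{11} (1978).
\bibitem{GGS} R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Generalized and
degenerate Whittaker models}, Compos. Math. \textbf{153} (2017).
\bibitem{GGKPS} D.~Gourevitch, H.~P.~A. Gustafsson, A.~Kleinschmidt,
D.~Persson and S.~Sahi, \emph{A reduction principle for Fourier
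coefficients of automorphic forms}, Math. Z. \textbf{300} (2022);
arXiv:1811.05966.
\bibitem{JL} H.~Jacquet and R.~P. Langlands, \emph{Automorphic forms on
$\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem{JS} H.~Jacquet and J.~A. Shalika, \emph{On Euler products and the
classification of automorphic representations, I and II}, Amer. J. Math.
\textbf{103} (1981).
\bibitem{kim} H.~H. Kim, \emph{Functoriality for the exterior square of
$\GL_4$ and the symmetric fourth of $\GL_2$}, with appendices by
D.~Ramakrishnan and by Kim and P.~Sarnak, J. Amer. Math. Soc. \textbf{16}
(2003).
\bibitem{KS1} H.~H. Kim and F.~Shahidi, \emph{Functorial products for
$\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, Ann. of Math. (2)
\textbf{155} (2002).
\bibitem{KS2} H.~H. Kim and F.~Shahidi, \emph{Cuspidality of symmetric
powers with applications}, Duke Math. J. \textbf{112} (2002).
\bibitem{LT} R.~Lawther and D.~M. Testerman, \emph{Centres of centralizers
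of unipotent elements in simple algebraic groups}, Mem. Amer. Math. Soc.
\textbf{210} (2011).
\bibitem{liu} B.~Liu, \emph{Two alternative proofs of Artin holomorphy and
the extended Riemann hypothesis, with applications}, preprint (2026),
arXiv:2612.28560.
\bibitem{lusztig} G.~Lusztig, \emph{Affine Hecke algebras and their graded
version}, J. Amer. Math. Soc. \textbf{2} (1989).
\bibitem{MW87} C.~M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de
Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z.
\textbf{196} (1987).
\bibitem{MW95} C.~M\oe glin and J.-L. Waldspurger, \emph{Spectral
decomposition and Eisenstein series}, Cambridge University Press, 1995.
\bibitem{R94} D.~Ramakrishnan, \emph{A refinement of the strong
multiplicity one theorem for $\GL(2)$}, Invent. Math. \textbf{116} (1994).
\bibitem{R00} D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg
$L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. (2)
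\textbf{152} (2000).
\bibitem{R15} D.~Ramakrishnan, \emph{Recovering cusp forms on $\GL(2)$
from symmetric cubes}, arXiv:1503.08242.
\bibitem{sarnak} P.~Sarnak, \emph{Maass cusp forms with integer
coefficients}, A panorama of number theory or the view from Baker's
garden, Cambridge University Press, 2002.
\bibitem{serre} J.-P. Serre, \emph{Modular forms of weight one and Galois
representations}, Algebraic number fields (Durham, 1975), Academic Press,
1977.
\bibitem{shahidi} F.~Shahidi, \emph{Eisenstein series and automorphic
$L$-functions}, Amer. Math. Soc. Colloq. Publ. 58, 2010.
\bibitem{walji} N.~Walji, \emph{Further refinement of strong multiplicity
one for $\GL(2)$}, Trans. Amer. Math. Soc. \textbf{366} (2014).
\bibitem{wang} S.~Wang, \emph{On the symmetric powers of cusp forms on
$\GL(2)$ of icosahedral type}, Int. Math. Res. Not. (2003), no.~44.
\bibitem{WY} D.~J. Wright and A.~Yukie, \emph{Prehomogeneous vector spaces
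and field extensions}, Invent. Math. \textbf{110} (1992).
\end{thebibliography}
\end{document}
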